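\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\calf}{{\mathcal F}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\bir}{{\rm Bir}}
\newcommand{\der}{{\rm Der}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Frac}{{\rm Frac}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title[arithmetic groups and simple derivations]{On arithmetic groups commuting with simple derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

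Throughout, $\K$ is an algebraically closed field of characteristic zero. Let $A$ be an affine $\K$-domain with fraction field $L$, and let $D$ be a $\K$-derivation of $A$. One calls $D$ \emph{simple} when $0$ and $A$ are its only stable ideals. Three groups are attached to $D$:
\[\aut(D)\subset\bir(D)\subset\bir(\calf_D).\]
The first, the \emph{isotropy} of $D$, consists of the $\K$-automorphisms of $A$ which commute with $D$. The second is defined in the same way with $L$ in place of $A$. The third consists of the $\K$-automorphisms $\sigma$ of $L$ with $\sigma D\sigma^{-1}\in L^*D$, that is, of the birational symmetries of the foliation $\calf_D$.

Mendes and Pan \cite{MP} proved that $\aut(D)$ is trivial for a simple derivation of $\K[x,y]$, and conjectured that $\bir(\calf_D)$ is finite. The conjecture was proved in \cite{CMP}. For polynomial rings in more variables, Montagard, Pan and Rittatore \cite{MPR} showed that the identity component of $\aut(D)$ is a unipotent algebraic group, and asked whether there can be other components; a conjecture of Yan predicts that only translations occur (see \cite[\S1]{MPR}). For other affine algebras, Baltazar \cite{Bal} found a simple derivation commuting with an involution. All the isotropy groups of simple derivations that we know of in the literature are algebraic.

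Our first result shows that in general the theory contains that of arithmetic groups. By an \emph{arithmetic group} we mean a group $H\cap\GL_r(\Z)$, where $H\subset\GL_r(\K)$ is an algebraic subgroup. Replacing $H$ by the Zariski closure of this intersection, one may take $H$ defined over $\Q$.

\begin{thm}\label{thm1}
Let $G$ be a linear algebraic group over $\K$, let $\rho:G\to\GL_r(\K)$ be a rational representation with $r\geq 1$, and set $\Gamma=\rho^{-1}(\GL_r(\Z))$. There is a simple derivation $D$ of an affine domain of dimension $1+\dim G+2r$ such that
\[\aut(D)=\bir(D)=\bir(\calf_D)\simeq\Gamma.\]
In particular, every arithmetic group and every linear algebraic group is the isotropy of a simple derivation.
\end{thm}

Next we prove a converse for the derivations which are solved by one linear system followed by elementary operations. Suppose that the constant field of $L$ is $\K$ and that $D(t)=1$ for some $t\in L$. We say that $D$ has \emph{closed form} if there is a chain of differential fields
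\[\K(t)\subset E=L_0\subset L_1\subset\cdots\subset L_s=L\]
where $E/\K(t)$ is a Picard--Vessiot extension, and each $L_{i+1}$ is generated over $L_i$ by an algebraic element, or by an exponential or a logarithm of an element of $L_i$. Simplicity is not required here.

\begin{thm}\label{thm2}
Let $D$ have closed form and let $n=\dim A$. Then $\bir(D)$ has a normal subgroup $G_0$ such that:

a) $G_0$ is a linear algebraic group acting regularly on an affine model of $L$.

b) $\bir(D)/G_0$ embeds in $\GL_N(\Z)$, for some $N\leq n-1$, as a subgroup commensurable with an arithmetic group.
\end{thm}

Every arithmetic group appears in b), up to finite index (Remark \ref{rem1}). So, up to commensurability, the discrete parts of these symmetry groups are exactly the arithmetic groups.

The same construction makes the comparison of two simple derivations an undecidable problem.

\begin{thm}\label{thm3}
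Let $\Sigma\subset\N$ be a recursively enumerable set. There are a simple derivation $D$ of an affine domain $A$, and simple derivations $D_m$ of a second affine domain $A'$, depending polynomially on $m\in\N$, all defined over $\Q$, for which the following are equivalent:

i) $m\in\Sigma$.

ii) There is a $\K$-homomorphism $\varphi:A'\to A$ with $\varphi D_m=D\varphi$.

iii) There is such a homomorphism between the fraction fields.

\noindent Hence no algorithm decides whether one simple derivation is a regular, or rational, factor of another.
\end{thm}

Let us place these results among related ones. Foliations of surfaces with infinitely many birational symmetries were classified by Cantat and Favre \cite{CF}. In their hyperbolic monomial examples the symmetry multiplies the vector field by a constant. To obtain commutation, we let the eigenvalues of the vector field be nonconstant functions on which a differential Galois group acts. Theorem \ref{thm2} rests on Ax's theorem \cite{Ax}. It uses the action of $\GL_N(\Z)$ on solutions of the exponential equation, familiar from model theory \cite{Kir}, and the higher Gauss maps employed by Abramovich \cite{Abr}. Theorem \ref{thm3} parallels Remeslennikov's theorem on epimorphisms of nilpotent groups \cite{Rem}. The undecidability of Diophantine equations over function fields is classical \cite{Den}; what is new here is that neither vector field has a first integral, or even a proper invariant subvariety.

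\begin{exa}\label{exa1}
On the algebra
\[\K[t,p_1,p_2,q_1,q_2,x_1^{\pm1},x_2^{\pm1}]/(p_1q_2-p_2q_1-1)\]
take the derivation
\[D=\partial_t+\sum_{i=1}^2\bigl(q_i\partial_{p_i}+tp_i\partial_{q_i}+q_ix_i\partial_{x_i}\bigr).\]
Thus $p_1,p_2$ are Airy functions and $x_i=e^{p_i}$. The group $\SL_2(\Z)$ acts linearly on $(p_1,p_2)$ and on $(q_1,q_2)$, and monomially on $(x_1,x_2)$, and it commutes with $D$. This derivation is simple (Remark \ref{rem0}).
\end{exa}

We do not obtain a classification for all simple derivations. Our examples are not polynomial rings, so they do not answer the question of \cite{MPR}, and we can prove the converse only in closed form. We expect it to hold in general:

\begin{con}
If $D$ has no nonconstant rational first integral, then $\bir(D)$ is, up to finite index, an extension of an arithmetic group by an algebraic group.
\end{con}

\section{Simple derivations with arithmetic isotropy}\label{sec2}

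We begin with two facts about a simple derivation $D$ of an affine domain $B$. If $u\in\Frac(B)^*$ and $D(u)/u\in B$, then the ideal $\{b\in B: bu\in B\}$ is stable, so $u\in B$. The same applies to $u^{-1}$, so $u$ is a unit. It follows that the constants of $\Frac(B)$ reduce to $\K$: a constant $u$ lies in $B$, and $u-\alpha$ is a nonunit for some $\alpha\in\K$.

For Picard--Vessiot theory we refer to \cite[Chapter 1]{PS}. Let $F$ be a finite extension of $\K(t)$, with $D(t)=1$, and let $E/F$ be a Picard--Vessiot extension with fundamental matrix $Y$. The ring $R=F[Y,1/\det Y]$ has no nontrivial stable ideal, and it is the coordinate ring of a torsor under the Galois group. It consists of the elements of $E$ which satisfy a nonzero homogeneous linear differential equation over $F$.

\begin{lem}\label{lem1}
Each finite subset of $R$ lies in an affine $\K$-subalgebra $B$, with fraction field $E$, which is stable under $D$ and under the Galois group, and on which $D$ is simple.
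\end{lem}

\begin{proof}
Take $B=O[Y,1/\det Y]$, where $O\subset F$ is a large enough affine subalgebra which is \'etale over $\K[t]$ and contains the coefficients of the system. A nonzero stable ideal of $B$ generates the unit ideal of $R$. Hence it meets $O$, and then $\K[t]$, nontrivially. Differentiating, we see that it contains $1$.
\end{proof}

Let $\Lambda$ be a finitely generated additive subgroup of $B$. We write $B[\Lambda]=\bigoplus_{\lambda\in\Lambda}Be^\lambda$ for its group algebra, and extend $D$ by $D(e^\lambda)=D(\lambda)e^\lambda$. The torus $T=\Hom(\Lambda,\K^*)$ acts on $B[\Lambda]$ and commutes with $D$. The next lemma is a form of the Kolchin--Ostrowski theorem.

\begin{lem}\label{lem2}
Let $D$ be simple on $B$ and set $E=\Frac(B)$. Assume that, for $\lambda\in\Lambda\setminus\{0\}$, the element $D(\lambda)$ is never of the form $D(u)/u$ with $u\in E^*$. Then:

a) $D$ is simple on $B[\Lambda]$.

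b) If $u\in\Frac(B[\Lambda])^*$ and $D(u)/u\in E$, then $u\in E^*e^\lambda$ for some $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Let $I$ be a nonzero stable ideal, and let $\Omega\subset\Lambda$ be a support of least cardinality among its nonzero elements. We may assume $0\in\Omega$. The coefficients of $e^0$ in the elements of $I$ supported in $\Omega$ form a nonzero stable ideal of $B$. So $I$ contains some $f=1+\sum_{\lambda\in\Omega\setminus\{0\}}f_\lambda e^\lambda$. By minimality $D(f)=0$, that is, $D(f_\lambda)=-D(\lambda)f_\lambda$. The assumption gives $f_\lambda=0$, and a) follows.

For $\tau\in T$ the quotient $\tau(u)/u$ is a constant, hence lies in $\K^*$. Thus the divisor of $u$ on the torus ${\rm Spec}\,E[\Lambda]$ is invariant under the Zariski dense subgroup $T$. It is therefore zero, and $u$ is a unit of $E[\Lambda]$.
\end{proof}

\begin{rem}\label{rem0}
The Galois group of the Airy equation is $\SL_2$. By the proof of Lemma \ref{lem1}, the derivation of Example \ref{exa1} is simple on $B=\K[t]\otimes\K[\SL_2]$. Since $B^*=\K^*$, Lemma \ref{lem2} applies to $\Lambda=\Z p_1+\Z p_2$.
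\end{rem}

To prescribe the isotropy exactly we must remove two kinds of unwanted symmetries: those of the base curve, and the torus $T$. The next lemma deals with the first kind. The second will be removed by taking a quotient by the cyclic group $\mu$ of order $6$.

\begin{lem}\label{lem3}
Let $G$ be a linear algebraic group. There are a finite extension $F$ of $\K(t)$ and a Picard--Vessiot extension $E/F$ with group $G\times\mu$ such that the algebraic closure $F^\sharp$ of $F$ in $E^\mu$ has genus at least $2$, and every $\K$-automorphism of $F^\sharp$ is the identity on $F$.
\end{lem}

\begin{proof}
By Hartmann's theorem \cite{Har}, every linear algebraic group over $\K$ is a differential Galois group over $\K(t)$. Let $E_0/\K(t)$ have group $G\times\mu$. The algebraic closure $F_0$ of $\K(t)$ in $E_0$ is a finite Galois extension of $\K(t)$.

Let $\Theta\subset\K$ be a finite set of even cardinality at least $4$. By Riemann's existence theorem there is a cubic extension $\K(t,z)$ which is simply branched over $\Theta$ and unramified elsewhere. Its genus is $|\Theta|/2-2$, and its Galois closure has group ${\mathfrak S}_3$. We shall adjoin two such elements.

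First choose $\Theta_1$, of cardinality $8$, away from the branch locus of $F_0$. The field $F_1=F_0^\mu(z_1)$ has genus $g_1\geq2$, so it has finitely many automorphisms. For each automorphism $\sigma$ with $\sigma(t)\neq t$, pick a place $P_\sigma$ in such a way that all the values $t(P_\sigma)$, $t(\sigma P_\sigma)$ are finite, distinct, and outside the branch locus of $F_0(z_1)$. Then choose $\Theta_2$ outside that branch locus, containing every $t(P_\sigma)$ and no $t(\sigma P_\sigma)$, with $|\Theta_2|/2-2>6g_1+4$.

Set $F=\K(t,z_1,z_2)$ and $E=E_0F$. The field $F_0$ and the two Galois closures have disjoint branch loci, so they are linearly disjoint over $\K(t)$. Therefore $E/F$ has group $G\times\mu$, we have $F^\sharp=F_1(z_2)$, and $z_i$ is the only root in $E$ of its minimal polynomial over $\K(t)$.

Let $\sigma$ be a $\K$-automorphism of $F^\sharp$. If $\sigma(F_1)\neq F_1$, these two subfields of index $3$ generate $F^\sharp$. Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} then bounds the genus of $F^\sharp$ by $6g_1+4$, against the choice of $\Theta_2$. So $\sigma$ preserves $F_1$. It also preserves the branch locus of $F^\sharp/F_1$, which is the set of all places over $\Theta_2$. This forces $\sigma(t)=t$, and then $\sigma(z_i)=z_i$.
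\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}}.
Let a generator of $\mu$ act on $\Z^2$ by $J=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$, and note that $\det(J-1)=1$. The group $G'=G\times\mu$ acts on $V=\K^r\otimes\K^2$. The stabilizer of the lattice $\Lambda=\Z^r\otimes\Z^2$ is $\Gamma\times\mu$. Take $E/F$ as in Lemma \ref{lem3}, with Picard--Vessiot ring $R$.

We first embed $V$ in $R$. As $R$ is the ring of a $G'$-torsor, the natural map $(V^*\otimes R)^{G'}\otimes_FR\to V^*\otimes R$ is bijective. So there are equivariant $\K$-linear maps $\phi_1,\ldots,\phi_{2r}:V\to R$ whose kernels have zero intersection. For a general $a\in\K$ there is a differential embedding of $E$ in $\K((t-a))$. The orders of the nonzero elements of $\sum_i\phi_i(V)$ lie in some interval $[-M,M]$. Put
\[\phi=\sum_{i=1}^{2r}(t-a)^{-i(2M+1)}\phi_i.\]
For $v\neq0$, the nonzero terms of $\phi(v)$ have distinct negative orders. Thus $\phi$ is equivariant and injective, and $D(\phi(v))$ has a pole of order at least $2$. Identifying $V$ with its image, we get
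\begin{equation}\label{eq1}
v\in V,\quad u\in E^*,\quad D(v)=D(u)/u\quad\Longrightarrow\quad v=0,\ u\in\K^*.
\end{equation}

Choose $B\supset V$ as in Lemma \ref{lem1}. By (\ref{eq1}) and Lemma \ref{lem2}, $D$ is simple on $B[\Lambda]$. Call its fraction field $L'$. The group $T\rtimes(\Gamma\times\mu)$ acts on $B[\Lambda]$ and commutes with $D$; an element $g\in\Gamma\times\mu$ acts on $B$ as a Galois automorphism and sends $e^\lambda$ to $e^{g\lambda}$.

We claim that these are all the $F$-automorphisms of $L'$ commuting with $D$. Such an automorphism $\sigma$ sends a fundamental matrix to a fundamental matrix, so it induces some $g\in G'$ on $E$. The logarithmic derivative of $\sigma(e^\lambda)$ is $D(g\lambda)\in E$. By Lemma \ref{lem2}b), $\sigma(e^\lambda)=ue^{\lambda'}$ with $u\in E^*$, whence $D(g\lambda-\lambda')=D(u)/u$. Now (\ref{eq1}) gives $g\lambda=\lambda'$ and $u\in\K^*$. Applying this to $\sigma^{-1}$ as well, we find $g\Lambda=\Lambda$. The claim follows.

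Finally set $A=B[\Lambda]^\mu$ and $L=(L')^\mu$. Then $A$ is an affine domain of dimension $1+\dim G+2r$. A nonzero stable ideal of $A$ generates the unit ideal of $B[\Lambda]$, and averaging over $\mu$ shows that it contains $1$. Hence $D$ is simple on $A$.

Let $\sigma\in\bir(\calf_D)$. The algebraic closure of $F$ in $L$ is $F^\sharp$. Connected linear algebraic groups are rational, so the compositum $L'\overline F$ is purely transcendental over an algebraic closure $\overline F$ of $F$. A rational variety does not dominate a curve of positive genus. Therefore $\sigma^{\pm1}(F^\sharp)$ is algebraic over $F$, and $\sigma(F^\sharp)=F^\sharp$. By Lemma \ref{lem3}, $\sigma$ is the identity on $F$. In particular $\sigma D\sigma^{-1}$ sends $t$ to $1$, so it equals $D$.

The extension $E^G/F$ is Galois with group $\mu$, and $L'=L\otimes_FE^G$. Thus $\sigma\mapsto\sigma\otimes1$ identifies $\bir(\calf_D)$ with the group of $E^G$-automorphisms of $L'$ which commute with $D$ and $\mu$. By the claim, this is the centralizer of $\mu$ in $T\rtimes\Gamma$, namely $T^\mu\rtimes\Gamma$. But $T^\mu$ is trivial, since $J-1$ is invertible over $\Z$. As $\Gamma$ preserves $A$, the theorem is proved.
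\qed

\section{Isotropy of derivations in closed form}\label{sec3}

Let $L$ be a finitely generated differential field with constant field $\K$, of transcendence degree $n\geq1$. An \emph{exponential pair} is a pair $(p,x)\in L\times L^*$ with $D(x)=xD(p)$. These pairs form a group, and we denote by $\Pi(L)$ its quotient by $\K\times\K^*$.

\begin{lem}\label{lem4}
$\Pi(L)$ is a free abelian group of rank at most $n-1$.
\end{lem}

\begin{proof}
Ax's theorem \cite[Theorem 3]{Ax} states that if $(p_i,x_i)$, $1\leq i\leq N$, are exponential pairs, $N\geq1$, and the $p_i$ are $\Q$-linearly independent modulo $\K$, then they generate a field of transcendence degree at least $N+1$. This bounds the rank. Moreover $\Pi(L)$ embeds in $L^*/\K^*$, and hence in the free abelian group of divisors of a normal projective model.
\end{proof}

Each $\sigma\in\bir(D)$ sends $t$ to $t+c$ for some $c\in\K$. When $c\neq0$ occurs, the linear system can be dispensed with. We use the theorem of Sch\"afke and Singer \cite{SS}: a differential module over ${\mathbb C}(t)$ which is isomorphic to its pull-back under a nontrivial translation can be written with constant coefficients. In particular its Galois group is commutative. This consequence holds over $\K$ too, since Galois groups commute with extension of the algebraically closed field of constants.

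\begin{lem}\label{lem5}
Let $D$ have closed form. If some $\sigma\in\bir(D)$ moves $t$, then one may take $E=\K(t)$ in the definition of closed form.
\end{lem}

\begin{proof}
Replace $E$ by the compositum of all Picard--Vessiot extensions of $\K(t)$ in $L$. It is finitely generated, hence Picard--Vessiot, and $\sigma(E)=E$. Let $R$ be its ring and $H$ its group. Then $\sigma$ preserves $R$ and normalizes $H$.

The set of $a\in\K$ for which $E$ has no differential $\K(t)$-embedding in $\K((t-a))$ is finite. It is stable under a nontrivial translation, so it is empty. Hence the algebraic closure of $\K(t)$ in $E$ is unramified over the affine line, and $H$ is connected.

The space $\der_{\K(t)}(R)^H$, with the operator $[D,\cdot\,]$, is a differential module over $\K(t)$. Its solution space is $\Lie(H)$ with the adjoint action. Conjugation by $\sigma$ identifies this module with its translate, so the adjoint image of $H$ is commutative. Thus $H$ is nilpotent, and is the product of a torus and a unipotent group.

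If the unipotent factor were nontrivial, there would be $y\in E\setminus\K(t)$ with $D(y)\in\K(t)$. Then $D(y)$ would have a nonzero residue at some $a\in\K$, which is impossible for $y\in\K((t-a))$. So $H$ is a torus, and $E$ is generated by elements $u$ with $D(u)/u\in\K(t)$. The finite poles of $D(u)/u$ are simple with integer residues. Hence $u$ is a rational function times an exponential of a polynomial.
\end{proof}

We now turn to the geometric part of the argument. Let $\A$ be an affine space and let $T=(\K^*)^N$, with character lattice $\Lambda=\Z^N$. A transformation of $\A\times T$ is \emph{admissible} if it has the form
\[(v,x)\mapsto(\alpha(v),\tau x^\gamma),\]
where $\alpha$ is an invertible affine map, $\tau\in T$ and $\gamma\in\GL_N(\Z)$. It acts on $\Lambda$ through $\gamma$. For an irreducible closed subset $Z\subset\A\times T$, let $S_Z$ be the identity component of the stabilizer of $Z$ in $T$. Let $\Lambda_Z$ be the group of characters trivial on $S_Z$, and let $\Lambda_Z^0\subset\Lambda_Z$ be the group of those which are constant on $Z$.

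\begin{lem}\label{lem6}
A group $\cals$ of admissible transformations preserving $Z$ acts on $\Lambda_Z/\Lambda_Z^0$ through a finite group.
\end{lem}

\begin{proof}
The group $\cals$ normalizes $S_Z$. Dividing by $S_Z$, we may assume that it is trivial. Write $Z_v\subset T$ for the fiber of $Z$ over $v\in\A$. The connected stabilizer of a component of the geometric generic fiber is a subtorus, hence is defined over $\K$. It is then the same for all components, so it stabilizes $Z$ and is trivial. Choose a dense open set $Z^\circ\subset Z$, smooth over its image in $\A$, such that all components of the fibers meeting $Z^\circ$ have finite stabilizers.

For $z=(v,x)\in Z^\circ$, let $\psi_k(z)$ be the pair formed by $v$ and the $k$-th infinitesimal neighborhood of $1$ in $x^{-1}Z_v$. In the formal coordinates $\xi_i=\log x_i$ at $1$, this neighborhood is given by an ideal of $\K[[\xi]]/(\xi)^{k+1}$. So $\psi_k$ is a morphism to the product of $\A$ with a Grassmannian. It is equivariant as a rational map, $\cals$ acting on the target by $\alpha$ and by the linear substitution $\gamma$.

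The closed subsets $\{\psi_k(z)=\psi_k(z')\}$ of $Z^\circ\times Z^\circ$ decrease with $k$, hence are eventually equal. Suppose that $z=(v,x)$ and $z'=(v,x')$ have the same image for all $k$. Then $x'x^{-1}$ carries the component of $Z_v$ through $x$ onto the one through $x'$. For a given $z$ this leaves finitely many $z'$. So $\psi_k$ is quasi-finite for large $k$.

Close up the image of $\psi_k$ in the product of a projective space and the Grassmannian, and normalize it in $\K(Z)$. We obtain a normal projective model of $Z$ on which $\cals$ acts by automorphisms preserving an ample class. The degree of the polar divisor of a character, with respect to this class, defines an invariant norm on $(\Lambda_Z/\Lambda_Z^0)\otimes{\mathbb R}$. A group of automorphisms of a lattice preserving a norm is finite.
\end{proof}

\begin{lem}\label{lem7}
Let $X\subset\A\times T$ be irreducible and closed, with $\Lambda_X^0=0$, and let $\Delta_1,\ldots,\Delta_s$ be prime divisors of $X$. Let $\cals$ be a group of admissible transformations preserving $X$ and each $\Delta_j$. There is a saturated $\cals$-stable sublattice $\Lambda'\subset\Lambda$, on which $\cals$ acts through a finite group, such that the torus $S=\Hom(\Lambda/\Lambda',\K^*)$ preserves $X$ and each $\Delta_j$.
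\end{lem}

\begin{proof}
By Lemma \ref{lem6}, the action on $\Lambda_X$ is finite. For each $\Delta=\Delta_j$ we find a stable sublattice with finite action whose connected kernel in $T$ preserves $\Delta$. The saturation of the sum of these sublattices and $\Lambda_X$ is then the required $\Lambda'$.

If $S_X$ preserves $\Delta$, take $\Lambda_X$. If $\Lambda^0_\Delta=0$, take $\Lambda_\Delta$ and use Lemma \ref{lem6}. In the remaining case $S_X\Delta$ is dense in $X$ and $\Lambda^0_\Delta\neq0$. A character which is constant on $\Delta$ and trivial on $S_X$ is constant on $X$. So $\Lambda_\Delta^0$ injects into the character group of $S_X$. A general $S_X$-orbit meets $\Delta$ in a divisor, on which two independent characters of $S_X$ cannot both be constant. Hence $\Lambda^0_\Delta=\Z\chi$, and $\cals$ acts on it by $\pm1$. Since $\Delta$ is a component of a level set of $\chi$ in $X$, it is preserved by the identity component of $S_X\cap\ker\chi$. We take $\Lambda_X+\Z\chi$.
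\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}}.
Let $Y$ be a fundamental matrix generating $E$, of size $\ell$, with $D(Y)=MY$. If some element of $\bir(D)$ moves $t$, we use Lemma \ref{lem5} and take $\ell=0$. Choose exponential pairs $(p_i,x_i)$, $1\leq i\leq N$, which form a basis of $\Pi(L)$; by Lemma \ref{lem4}, $N\leq n-1$. The field $\K(t,Y,p,x)$ contains $E$ and every exponential and logarithm of the chain. So $L$ is a finite extension of it.

Observe that $D$ is the only $\K$-derivation of $L$ satisfying
\begin{equation}\label{eq2}
D(t)=1,\qquad D(Y)=MY,\qquad D(x_i)=x_iD(p_i)\quad(1\leq i\leq N).
\end{equation}
Indeed, the difference $\delta$ of two such derivations vanishes on $E$, and satisfies $\delta(x)=x\delta(p)$ for every exponential pair. Thus it vanishes on each $L_i$ in turn.

Let $\A$ be the affine space with coordinates $(t,Y,p)$, and let $\cala$ be the group of admissible transformations
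\begin{equation}\label{eq3}
(t,Y,p,x)\mapsto(t+c,\ Yw,\ \gamma p+a,\ \tau x^\gamma),
\end{equation}
with $w\in\GL_\ell(\K)$, $a\in\K^N$, $\tau\in T$ and $\gamma\in\GL_N(\Z)$. Here $c\in\K$ is arbitrary if $\ell=0$, and $c=0$ otherwise. Every element of $\bir(D)$ acts on $(t,Y,p,x)$ by a unique formula (\ref{eq3}), in which $\gamma$ is its action on $\Pi(L)$. Conversely, a $\K$-automorphism of $L$ acting by (\ref{eq3}) preserves the system (\ref{eq2}), so it commutes with $D$.

Let $X\subset\A\times T$ be the closed subvariety with generic point $(t,Y,p,x)$, and let $\pi:\widetilde X\to X$ be its normalization in $L$. We have $\Lambda_X^0=0$ because the pairs are independent. The group $\bir(D)$ acts by automorphisms on the affine varieties $X$ and $\widetilde X$. We define $G_0$ by the condition $\gamma=1$.

The group $G_0$ preserves the span of $1$, $t$, the $Y_{ij}$, the $p_i$ and the $x_i^{\pm1}$. It therefore acts on the corresponding projective closure of $X$, and on its normalization in $L$, preserving the ample divisor at infinity. So it preserves a finite dimensional generating subspace of $\K[\widetilde X]$. The automorphisms of $\widetilde X$ preserving this subspace form a linear algebraic group. In it, $G_0$ is cut out by (\ref{eq3}) with $\gamma=1$. Being a constructible subgroup, $G_0$ is closed. This proves a).

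Consider the closed set of points of $X$ which are singular or over which $\pi$ is not \'etale, and let $\Delta_1,\ldots,\Delta_s$ be its components of codimension one. Let $\cals\subset\cala$ be the stabilizer of $X$ and of each $\Delta_j$. Since $\bir(D)$ permutes the $\Delta_j$, a subgroup of finite index maps into $\cals$.

In the other direction, $\cals$ acts on $U=X_{\rm reg}\setminus\bigcup\Delta_j$, over which $\pi$ is \'etale by purity of the branch locus. The fundamental group of $U$ is topologically finitely generated, so $U$ has finitely many \'etale covers of a given degree. Hence the elements of a finite index subgroup of $\cals$ lift to automorphisms of $L$, and these belong to $\bir(D)$. Therefore $\bir(D)/G_0$ is commensurable with the image of $\cals$ in $\GL_N(\Z)$.

Take $\Lambda'$ and $S$ from Lemma \ref{lem7}. Let $P\subset\GL_N(\K)$ be the algebraic subgroup fixing $\Lambda'$ pointwise, and let $\cala_1\subset\cala$ be defined by $\gamma\in P$. Then $\cals_1=\cals\cap\cala_1$ has finite index in $\cals$. On $T/S$ the group $\cala_1$ acts by translations only. Its action on $\A\times T/S$ is thus given by
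\[(t,Y,p,\bar x)\mapsto(t+c,\ Yw,\ \gamma p+a,\ \bar\tau\bar x).\]
This formula makes sense for every $\gamma\in P$, and defines an action of an algebraic group $Q$. The image of $\cala_1$ in $Q$ is exactly the set of elements with $\gamma\in\GL_N(\Z)$.

The stabilizer in $Q$ of $X/S$ and of each $\Delta_j/S$ is an algebraic subgroup, and so is its image $H$ in $P$. Since $X$ and the $\Delta_j$ are $S$-stable, an element of $\cala_1$ preserves them if and only if it preserves their quotients. Hence the image of $\cals_1$ in $\GL_N(\Z)$ is $H\cap\GL_N(\Z)$, which proves b).
\qed

\begin{rem}\label{rem1}
Let $\rho$ be faithful, so that $\Gamma$ is an arbitrary arithmetic group. The field $L'$ in the proof of Theorem \ref{thm1} has closed form. An automorphism commuting with $D$ fixes $t$, because it preserves the finite nonempty set of points of $\K$ over which the algebraic closure of $\K(t)$ in $L'$ ramifies. It then fixes $z_1$ and $z_2$. So $\bir(D)=T\rtimes(\Gamma\times\mu)$ for this field. The divisible group $T$ acts trivially on the lattice $\Pi(L')$, while $\Gamma$ acts faithfully on the pairs $(\lambda,e^\lambda)$. Thus $\Gamma$ is a subgroup of finite index in $\bir(D)/G_0$.
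\end{rem}

\section{Homomorphisms between simple derivations}\label{sec4}

In Section \ref{sec2}, an automorphism had to carry a lattice onto itself, and this condition defines an arithmetic group. A homomorphism need only carry one vector into a lattice. Every Diophantine equation can be expressed in that way.

\smallskip

\noindent{\bf Proof of Theorem \ref{thm3}}.
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a nonconstant $P\in\Z[z_0,\ldots,z_r]$, with $r\geq1$, such that $m\in\Sigma$ if and only if $P(m,a)=0$ for some $a\in\Z^r$. Let
\[B=\K\Bigl[t,\ \prod_{i=1}^r(t-i)^{-1},\ y_1,\ldots,y_r\Bigr],\qquad D(t)=1,\quad D(y_i)=\frac1{t-i},\]
and set $E=\Frac(B)$. The functions $\log(t-i)$ are algebraically independent over $\K(t)$, so $\K(t)[y]$ is a Picard--Vessiot ring. As in Lemma \ref{lem1}, $D$ is simple on $B$.

By Lemma \ref{lem4}, the pairs $(y_i,t-i)$ generate a subgroup of finite index in $\Pi(E)$. The space $\K+\sum_i\Q y_i$ meets $t\K[t,y]$ only in $0$. Therefore
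\begin{equation}\label{eq4}
p\in t\K[t,y],\quad u\in E^*,\quad D(p)=D(u)/u\quad\Longrightarrow\quad p=0.
\end{equation}

Let $\Lambda\subset t\K[t,y]$ be the group generated by the monomials
\[t^i,\quad t^iy_i\quad(1\leq i\leq r),\qquad t^{r+1}y^\alpha\quad(1\leq|\alpha|\leq\deg P),\]
and put $A=B[\Lambda]$. Note that $t^{r+1}$ is not among these monomials. Put also
\[p_m(t,y)=\sum_{i=1}^rt^iy_i+t^{r+1}P(m,y),\]
and let $D_m$ be the extension of $D|_B$ to $A'=B[x^{\pm1}]$ with $D_m(x)=D(p_m)x$. By (\ref{eq4}) and Lemma \ref{lem2}, the derivations $D$ and $D_m$ are simple. Comparing coefficients, we see that for $a\in\K^r$
\begin{equation}\label{eq5}
p_m(t,y+a)\in\Lambda\quad\Longleftrightarrow\quad a\in\Z^r\ \text{ and }\ P(m,a)=0.
\end{equation}

Suppose that $m\in\Sigma$. Choose $a$ satisfying (\ref{eq5}) and set $\lambda=p_m(t,y+a)$. Then $t\mapsto t$, $y\mapsto y+a$, $x\mapsto e^\lambda$ defines a homomorphism as in ii). Any homomorphism as in ii) is injective, by simplicity of $D_m$, so ii) implies iii).

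Now let $\varphi$ be as in iii). Then $\varphi(t)=t+c$ with $c\in\K$, and $(\varphi(y_i),t+c-i)$ is an exponential pair of $L=\Frac(A)$. By Lemma \ref{lem4}, the pairs $(y_j,t-j)$ and $(\lambda,e^\lambda)$ generate a subgroup of finite index in $\Pi(L)$. So a positive power of $t+c-i$ is, up to a constant, a product of powers of the $t-j$ and some $e^\lambda$. Hence $i-c\in\{1,\ldots,r\}$ for every $i$, which gives $c=0$. It follows that $\varphi(y)=y+a$ with $a\in\K^r$.

The logarithmic derivative of $\varphi(x)$ is then $D(p_m(t,y+a))\in E$. By Lemma \ref{lem2}b), $\varphi(x)=ue^\lambda$ with $u\in E^*$ and $\lambda\in\Lambda$. By (\ref{eq4}), $p_m(t,y+a)=\lambda$, and (\ref{eq5}) shows that $m\in\Sigma$. The last assertion of the theorem follows by taking $\Sigma$ nonrecursive.
\qed

\begin{rem}
Over $\overline\Q$, the existence of a homomorphism of given degree is decidable by elimination. So, when $\Sigma$ is not recursive, the least degree of $\varphi$ has no computable bound in terms of $m$. This happens although $D$ is fixed and the degrees of the $D_m$ are bounded.
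\end{rem}

\end{document}
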